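\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ddb}{\tfrac i2\partial\bar\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Compact Special Lagrangians with a Stable Singularity: an Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Imagi \cite{I2}: there is a family of compact almost Calabi--Yau $3$-folds carrying a family of compact special Lagrangians, each with exactly one singular point, modelled upon the stable $T^2$-cone of Harvey and Lawson. We write down one such special Lagrangian in an affine cubic, and move it into an open set of nonsingular quintics by two explicit holomorphic flows. The proof uses neither gluing nor elliptic theory.
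\end{abstract}

\section*{Introduction}
The paper is in two parts. In \S\ref{con} we construct a singular special Lagrangian in an affine cubic and transplant it into the neighbouring hypersurfaces. In \S\ref{ex} we read off the compact examples; the main result is Theorem \ref{main}.

There is a single building block. It consists of the nonsingular cubic $W\subset\C^4$ with equation $x_2x_3=x_4(1-x_1x_4)$, and its compact subset
\[X=\{x\in W:\ |x_2|=|x_3|,\ \ |x_1|^2=|x_3|^2+|x_4|^2,\ \ x_1x_4\in[0,1]\}.\]
This set is special Lagrangian for the Fubini--Study form and the residue $3$-form. It is swept out by $2$-tori which shrink to a circle at $x_1x_4=1$ and to a point at $x_1x_4=0$, and that point is a Harvey--Lawson singularity.

Now add to the equation of $W$ a small polynomial of degree five. A neighbourhood of $X$ in $W$ embeds holomorphically into the new hypersurface, and the embedding can be chosen to match the holomorphic volume forms up to a constant. A small change of K\"ahler potential makes it match the K\"ahler forms too. The image of $X$ is then exactly special Lagrangian, with no error left to correct.

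The outcome has the properties stated for the examples of \cite{I2}. The ambient manifolds are projective and simply connected. The special Lagrangians are solid tori with the boundary collapsed to the singular point; they survive small deformations of the almost Calabi--Yau structure; and they are limits of nonsingular special Lagrangians diffeomorphic to $S^1\times S^2$. Besides quintics, we obtain examples in the deformation class of $3$-folds used in \cite{I2}.

{\bf Earlier work.}
The theorem was first stated by Imagi \cite{I2}, who approaches it by gluing at a node of a quintic, with the methods of Joyce \cite{J} and Pacini \cite{P}. We use no result of \cite{I2} in proving it. Nor do we reprove the intermediate gluing statement of that paper, whose local model needs a correction (see \S\ref{comp}), or the application to small resolutions in \cite[\S2.3]{I2}. Other conically singular special Lagrangians are constructed by Pacini \cite{P} and by Dimler and Gaia \cite{DG}; these lie in $\C^m$, and are noncompact or have boundary.

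The cone is due to Harvey and Lawson \cite[III.3.A]{HL}; for its stability see Joyce \cite[\S3.2]{J} and Haskins \cite{H}. Our building block is an instance of the moment-map construction of Goldstein \cite{Go} and Gross \cite{Gr}, which is also behind the local models of Ionel and Min-Oo \cite{IM} and of \cite{I2}. The idea of passing from a degenerate torus-invariant hypersurface to nearby Calabi--Yau hypersurfaces occurs, for nonsingular tori, in \cite[\S3]{Go}. Volume forms are matched by the method of Moser \cite{M}, used holomorphically in the spirit of Vey's volume-preserving Morse lemma \cite{V}.

\section{Transplanting Construction}\label{con}
We describe the building block in \S\ref{11}, match the holomorphic volume forms in \S\ref{12}, and match the K\"ahler forms in \S\ref{13}.

\subsection{The Building Block}\label{11}
Harvey--Lawson's cone is
\[C:=\{t(e^{-i\theta},e^{i\phi},e^{i(\theta-\phi)}):t\ge0,\ \theta,\phi\in\R\}\subset\C^3.\]
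\begin{dfn}\label{def}
An {\it almost Calabi--Yau structure} on a complex $3$-manifold consists of a K\"ahler form $\omega$ and a nowhere-vanishing holomorphic $3$-form $\Omega$. A real $3$-dimensional submanifold is {\it special Lagrangian} if $\omega$ and $\Im\Omega$ restrict to zero on it.

Let $X$ be a compact subset, and $p\in X$ a point such that $X':=X\setminus\{p\}$ is a special Lagrangian submanifold. We call $X$ a {\it compact special Lagrangian with one singular point modelled upon $C$} if there are
\begin{itemize}
\item holomorphic coordinates $(x_1,x_2,x_3)$ centred at $p$, in which $\omega|_p=\frac i2\sum dx_j\wedge d\bar x_j$ and $\Omega|_p$ is a positive multiple of $dx_1\wedge dx_2\wedge dx_3$; and
\item a diffeomorphism $\psi$ from a punctured neighbourhood of $0$ in $C$ onto one of $p$ in $X$, with $|\nabla^k(\psi(y)-y)|=O(|y|^{2-k})$ for $k=0,1$.
\end{itemize}
\end{dfn}
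The last estimate is unaffected by a smooth change of coordinates tangent to the identity. It therefore holds in a Darboux chart, so that $p$ is a conical singularity in the sense of Joyce \cite[\S3.3]{J}, with every admissible rate.

Let $B_R\subset\C^4$ be the open ball of radius $R$ about $0$. Let $\omega$ be the Fubini--Study form of $\CP^4$, so that on $\C^4\subset\CP^4$
\[\omega=\ddb\kappa=d\lambda,\qquad\kappa:=\log(1+|x|^2),\qquad
\lambda:=\frac{\sum_j|x_j|^2\,d\arg x_j}{2(1+|x|^2)}.\]
For a polynomial $f$ on $\C^4$ put $W_f:=\{f=0,\ df\ne0\}$. Let $\Omega_f$ be the residue form on $W_f$, determined by $\Omega_f\wedge df=dx_1\wedge dx_2\wedge dx_3\wedge dx_4$. Put
\[f_0:=x_4-x_1x_4^2-x_2x_3,\qquad w:=x_1x_4,\qquad
\eta:=(1+2w)\partial_4-4x_1^2\partial_1.\]
Since $\partial_4f_0=1-2w$ and $\partial_1f_0=-x_4^2$, we have $\eta f_0=1$. So $W:=W_{f_0}$ is the whole zero set of $f_0$. On it,
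\begin{equation}\label{W}
x_2x_3=x_4(1-w),\qquad x_1x_2x_3=w(1-w).
\end{equation}
The form $\Omega:=\Omega_{f_0}$ is given on dense open subsets of $W$ by
\begin{equation}\label{Om}
\Omega=\frac{dx_1\wedge dx_2\wedge dx_3}{1-2w}
=dw\wedge\frac{dx_2}{x_2}\wedge\frac{dx_3}{x_3},
\end{equation}
where the second expression comes from differentiating the second equation of \eqref{W}.

We parametrize $X$ and its desingularizations at the same time. Let $S^2$ be the sphere $\{(s,u)\in\R\times\C:|u|^2=s(1-s)\}$. For $(a,s)\in[0,1)\times[0,1]$ other than $(0,0)$, consider the equation in $r>0$
\begin{equation}\label{r}
(1-a)r^2=a+(1+2a)\frac{s(1-s)}r+(1+a)\frac{s^2}{r^2}.
\end{equation}
The left side increases from $0$ to $\infty$ with positive derivative, and the right side is positive and non-increasing. Hence there is a unique solution $r=r(a,s)$, and it is smooth in $(a,s)$. Define $e_a:S^1\times S^2\to\C^4$ by
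\[e_a(\zeta;s,u):=\Bigl(r\bar\zeta,\ \frac u{\sqrt r},\ \frac{\zeta\bar u}{\sqrt r},\ \frac{\zeta s}r\Bigr),\]
with the convention that the value is $0$ when $a=s=0$. Let $X^a$ be the image of $e_a$, and put $X:=X^0$.

\begin{thm}\label{block}
{\bf(a)} $X$ is a compact special Lagrangian in $(W;\omega,\Omega)$ with one singular point, at $0$, modelled upon $C$. The complement $X'$ of this point is diffeomorphic to $S^1\times\R^2$.

{\bf(b)} For $a>0$, $X^a$ is a special Lagrangian submanifold diffeomorphic to $S^1\times S^2$. As $a\to0$ it converges to $X$ in the Hausdorff distance, and smoothly away from $0$.

{\bf(c)} $X^a\subset B_2$ for all small $a\ge0$.
\end{thm}
\begin{proof}
At $x=e_a(\zeta;s,u)$ we have $w=s$ and $x_2x_3=x_4(1-s)$, so $x\in W$. Moreover
\begin{equation}\label{mom}
|x_2|=|x_3|,\qquad|x_1|^2-|x_3|^2-|x_4|^2=a(1+|x|^2),
\end{equation}
the second equation being a restatement of \eqref{r}. In particular $|x|^2\le3|x_1|^2=3r^2$. By \eqref{r}, $r\to0$ as $(a,s)\to(0,0)$; so $e_a(\zeta;s,u)$ is jointly continuous in all its variables. If $a=0$, the two sides of \eqref{r} take the values $1$ and $s$ at $r=1$, whence $r(0,s)\le1$. Thus $|x|^2\le3$ on $X$, and (c) follows by continuity.

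Wherever $(a,s)\ne(0,0)$, the map $e_a$ is smooth, depends smoothly upon $a$, and takes values in $\{x_1\ne0\}$. It has there the smooth left inverse
\[\zeta=\bar x_1/|x_1|,\qquad s=\operatorname{Re}w,\qquad u=|x_1|^{1/2}x_2.\]
So $e_a$ embeds $S^1\times S^2$ if $a>0$, and $e_0$ embeds $\{s>0\}\cong S^1\times\R^2$ with image $X'$.

On the dense open set $\{u\ne0\}$ write $\theta:=\arg\zeta$ and $\phi:=\arg u$. The arguments of $x_1,x_2,x_3,x_4$ are $-\theta,\phi,\theta-\phi,\theta$, and their moduli are functions of $s$. Hence \eqref{mom} and \eqref{Om} give
\[e_a^*\lambda=-\tfrac a2\,d\theta,\qquad e_a^*\Omega=ds\wedge d\theta\wedge d\phi.\]
The first form is closed and the second is real, so $e_a^*\omega=0$ and $e_a^*\Im\Omega=0$.

It remains to examine $X$ near $0$. As $T_0W=\{x_4=0\}$, the functions $x_1,x_2,x_3$ are coordinates on $W$ near $0$, and they satisfy the first condition of Definition \ref{def}. On $X'$ near $0$ put $t:=|x_2|=|x_3|$. From \eqref{W} and \eqref{mom} we get $|x_4|=t^2/(1-s)$ and
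\[|x_1|=tq,\qquad s(1-s)=t^3q,\qquad\text{where }q:=\sqrt{1+t^2(1-s)^{-2}}.\]
By the implicit function theorem at $(t,s)=(0,0)$, the middle equation determines $s$ as a smooth function $t^3+O(t^4)$ of $t$. Consequently $(t,\theta,\phi)$, with $t>0$ small, parametrizes a punctured neighbourhood of $0$ in $X$. On it
\begin{equation}\label{cone}
(x_1,x_2,x_3)=t\,(qe^{-i\theta},e^{i\phi},e^{i(\theta-\phi)}),
\end{equation}
where $q=1+O(t^2)$ is a smooth function of $t$ up to $t=0$. This gives the second condition of Definition \ref{def}.
\end{proof}

\subsection{Matching the Holomorphic Volume Forms}\label{12}
We first solve a divergence equation on $W$. Let $\cO_R$ be the space of bounded holomorphic functions on $B_R$, with the supremum norm. We regard the elements of $\cO_R^{\oplus4}$ as holomorphic vector fields.

\begin{lem}\label{div}
There are bounded linear maps $c:\cO_{40}\to\C$ and $V:\cO_{40}\to\cO_6^{\oplus4}$, with $c(1)=1$ and $V(1)=0$, such that every $V(g)$ is tangent to $W$ and
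\[d\bigl(V(g)\hook\Omega\bigr)=\bigl(g-c(g)\bigr)\Omega\quad\text{on }W\cap B_6.\]
\end{lem}
\begin{proof}
For $j=2,3$ the vector field $\xi_j:=i(x_j\partial_j+x_4\partial_4-x_1\partial_1)$ generates a unitary circle action $\gamma_j^\theta$. This action multiplies $f_0$ by $e^{i\theta}$, so it preserves $W$; and by \eqref{Om} it preserves $\Omega$. Thus $d(h\xi_j\hook\Omega)=(\xi_jh)\Omega$ for every holomorphic function $h$. Define bounded operators on $\cO_{40}$ by
\[A_jg:=\frac1{2\pi}\int_0^{2\pi}g\circ\gamma_j^\theta\,d\theta,\qquad
H_jg:=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)\,g\circ\gamma_j^\theta\,d\theta.\]
Integration by parts gives $\xi_jH_jg=g-A_jg$. So the vector field $V_1:=(H_2g)\xi_2+(H_3A_2g)\xi_3$ satisfies
\begin{equation}\label{V1}
d(V_1\hook\Omega)=(g-A_3A_2g)\,\Omega.
\end{equation}

The Taylor series of $A_3A_2g$ converges on $B_{40}$. It contains only monomials invariant under both circles, namely $(x_1x_2x_3)^m(x_1x_4)^n$. By \eqref{W}, each of these has the same value at $x\in W$ as at the point $(1,w,1-w,w)$. That point lies in $B_{40}$ whenever $|w|<18$, and in particular whenever $x\in B_6$. Hence
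\[A_3A_2g=k(w)\ \text{ on }W\cap B_6,\qquad\text{where }k(w):=(A_3A_2g)(1,w,1-w,w).\]
Put
\[c(g):=\int_0^1k(v)\,dv,\qquad
l(w):=\frac1{w(1-w)}\int_0^w\bigl(k(v)-c(g)\bigr)\,dv.\]
The last integral vanishes at $w=0$ and at $w=1$. So $l$ is holomorphic on the disc $|w|<18$, and $\sup|l|\le\sup|g|$ by the maximum principle.

The vector field $\xi_1:=(1-2w)x_1\partial_1+wx_4\partial_4$ annihilates $f_0$, $x_2$ and $x_3$, and $\xi_1w=w(1-w)$. By \eqref{Om}, the field $V_2:=l(w)\xi_1$ therefore satisfies
\begin{equation}\label{V2}
d(V_2\hook\Omega)=d\Bigl(w(1-w)\,l(w)\,\frac{dx_2}{x_2}\wedge\frac{dx_3}{x_3}\Bigr)=\bigl(k(w)-c(g)\bigr)\Omega.
\end{equation}
Put $V(g):=V_1+V_2$, and add \eqref{V1} to \eqref{V2}. For $g=1$ the formulae give $c(g)=1$ and $V_1=V_2=0$.
\end{proof}

Let $P$ be the vector space of polynomials on $\C^4$ of degree at most five.

\begin{thm}\label{vol}
For $f$ in an open neighbourhood $U$ of $f_0$ in $P$ there are holomorphic open embeddings $\Phi_f:B_5\to\C^4$ and constants $c_f\ne0$, depending holomorphically upon $f$, such that $\Phi_{f_0}$ is the identity, $\Phi_f$ maps $W\cap B_5$ onto an open subset of $W_f$, and $\Phi_f^*\Omega_f=c_f\Omega$.
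\end{thm}
\begin{proof}
We compose the flows of two time-dependent holomorphic vector fields. Both fields depend holomorphically upon $f$ and vanish when $f=f_0$. So, for $f$ near $f_0$, their flows exist for $\tau\in[0,1]$ on the balls indicated below, and are holomorphic open embeddings depending holomorphically upon $f$.

The first flow matches the hypersurfaces. Put $p:=f-f_0$ and let $\Psi_\tau:B_{41}\to B_{42}$ be the flow of $-p\,\eta/(1+\tau\,\eta p)$. Since $\eta(f_0+\tau p)=1+\tau\,\eta p$,
\[\frac d{d\tau}\bigl[(f_0+\tau p)\circ\Psi_\tau\bigr]=(p-p)\circ\Psi_\tau=0.\]
Thus $f\circ\Psi_1=f_0$, and $\Psi_1$ maps $W\cap B_{41}$ into $W_f$. Pulling back the equation which defines $\Omega_f$, we find
\[\Psi_1^*\Omega_f=g\,\Omega,\qquad\text{where }g:=\det D\Psi_1\in\cO_{40}.\]

The second flow makes the factor $g$ constant. Put $c_f:=c(g)$ and $g_\tau:=c_f+\tau(g-c_f)$. At $f=f_0$ we have $g=1$, and so $c_f=g_\tau=1$ and $V(g)=0$. Let $\Xi_\tau:B_5\to B_6$ be the flow of $-V(g)/g_\tau$. It preserves $W$, and on $W$ Cartan's formula and Lemma \ref{div} give
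\[\frac d{d\tau}\,\Xi_\tau^*(g_\tau\Omega)=\Xi_\tau^*\bigl[(g-c_f)\Omega-d\bigl(V(g)\hook\Omega\bigr)\bigr]=0.\]
Thus $\Xi_1^*(g\Omega)=c_f\Omega$, and we take $\Phi_f:=\Psi_1\circ\Xi_1$.
\end{proof}

\subsection{Matching the K\"ahler Forms}\label{13}
Shrink $U$ so that $\Phi_f(B_2)\subset B_3$ and $\Phi_f(B_5)\supset B_4$ for all $f\in U$. Fix a smooth real function $\chi$ with compact support in $B_4$ and with $\chi=1$ on $B_3$. Define a form on $\CP^4$ by
\[\omega_f:=\omega+\ddb\bigl[\chi\cdot(\kappa\circ\Phi_f^{-1}-\kappa)\bigr].\]
\begin{thm}\label{trans}
After shrinking $U$, the $\omega_f$ are a smooth family of K\"ahler forms on $\CP^4$, and $\Phi_f$ is an isomorphism of $(W\cap B_2;\omega,\Omega)$ onto an open subset of $(W_f\cap B_3;\omega_f,c_f^{-1}\Omega_f)$.
\end{thm}
\begin{proof}
The form $\omega_f$ depends smoothly upon $f$ and equals $\omega$ at $f=f_0$, so it is positive for $f$ near $f_0$. On $B_3$ it is $\ddb(\kappa\circ\Phi_f^{-1})$. As $\Phi_f$ is holomorphic, $\Phi_f^*\omega_f=\omega$ on $B_2$. The rest is Theorem \ref{vol}.
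\end{proof}

\section{Examples}\label{ex}
The main theorem is proved in \S\ref{21}. The other subsections relate it to \cite{I2}: \S\ref{22} treats the deformation class of $3$-folds used there, \S\ref{23} the deformations of our examples, and \S\ref{comp} the gluing construction.

\subsection{Nonsingular Quintics}\label{21}
Let $z_0,\dots,z_4$ be homogeneous coordinates on $\CP^4$, with $x_j=z_j/z_0$. For $f\in P$ let $M_f$ be the hypersurface defined by the quintic form $z_0^5f(x)$. Every quintic form arises in this way. So the set $U'$ of those $f\in U$ for which this quintic is nonsingular is open and dense in $U$.

\begin{thm}\label{main}
The $(M_f;\omega_f,c_f^{-1}\Omega_f)$, $f\in U'$, are a smooth family of compact, simply connected almost Calabi--Yau $3$-folds, and the $X_f:=\Phi_f(X)\subset M_f$ are a family of compact special Lagrangians, each with one singular point modelled upon Harvey--Lawson's cone $C$. Moreover:

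{\bf(a)} $X_f'$ is diffeomorphic to $S^1\times\R^2$, and $X_f$ is its one-point compactification;

{\bf(b)} the restriction map $H^2(M_f;\R)\to H^2(X_f;\R)$ is zero;

{\bf(c)} $X_f$ is the limit as $a\to0$ of the special Lagrangian submanifolds $\Phi_f(X^a)$, which are diffeomorphic to $S^1\times S^2$.
\end{thm}
\begin{proof}
The meromorphic form $f^{-1}dx_1\wedge dx_2\wedge dx_3\wedge dx_4$ on $\CP^4$ has divisor $-M_f$. Its residue therefore vanishes nowhere on $M_f$; that is, $\Omega_f$ extends from $W_f=M_f\cap\C^4$ to a holomorphic volume form on $M_f$. By the Lefschetz hyperplane theorem, $M_f$ is simply connected and $H^2(\CP^4;\R)\to H^2(M_f;\R)$ is an isomorphism. This gives (b), because $X_f$ lies in the contractible subset $\C^4$ of $\CP^4$. Everything else is Theorem \ref{block}, carried over by the isomorphism of Theorem \ref{trans}.
\end{proof}

\subsection{Blow-ups of Quintics Containing a Plane}\label{22}
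Let $Z:=\{y_0z_3=y_1z_0\}\subset\CP^4\times\CP^1$ be the blow-up of $\CP^4$ along the plane $z_0=z_3=0$. It contains $\C^4$ as the open set $z_0\ne0$, on which $y_1/y_0=x_3$. To a pair $G=(G_0,G_1)$ of quartic forms in $z$ we associate
\[N_G:=\{y_0G_0+y_1G_1=0\}\subset Z,\qquad f:=(z_0G_0+z_3G_1)|_{z_0=1}\in P.\]
Up to a permutation of coordinates, the nodal $3$-fold called $N_1$ in \cite[\S2]{I2} is one of the $N_G$; the examples of that paper lie in its smoothings.

The pair $G=(z_0^4f_0(x),0)$ gives $f=f_0$. By Bertini's theorem there is thus a nonempty open set of pairs $G$ for which $f\in U$ and $N_G$ is nonsingular.

\begin{cor}\label{blow}
Theorem $\ref{main}$ holds for these $N_G$ in place of $M_f$, with K\"ahler forms which agree with $\omega_f$ on $B_3$.
\end{cor}
\begin{proof}
Let $\omega'$ be the Fubini--Study form of $\CP^1$. For $\delta>0$ consider on $Z$ the form
\[\omega_f+\delta\bigl(\omega'-\ddb[\chi\log(1+|x_3|^2)]\bigr).\]
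It equals $\omega_f$ on $B_3$. Off the support of $\chi$ it is the restriction of a product K\"ahler form; and on that compact support it is positive if $\delta$ is small. We choose such a $\delta$ depending smoothly upon $G$.

Let $E$ be the exceptional divisor of $Z$. The pull-back to $Z$ of the form $f^{-1}dx_1\wedge dx_2\wedge dx_3\wedge dx_4$ has divisor $E-(N_G+E)=-N_G$. So $\Omega_f$ extends from $W_f=N_G\cap\C^4$ to a holomorphic volume form on $N_G$. Finally, $Z$ is an ample divisor in $\CP^4\times\CP^1$, and $N_G$ is one in $Z$. The Lefschetz theorem therefore applies, and we conclude as before.
\end{proof}

\subsection{Deformations}\label{23}
The examples do not depend upon our exact choice of K\"ahler form. This follows from a general result of Joyce, which has not been used so far.

\begin{thm}[{\cite[Corollary 5.8]{J}}]\label{Joyce}
Let $L$ be a compact special Lagrangian with stable conical singularities in a compact almost Calabi--Yau manifold $(M,J^0,\omega^0,\Omega^0)$. Let $(J^\sigma,\omega^\sigma,\Omega^\sigma)$ be a smooth family of almost Calabi--Yau structures on $M$, parametrized by a neighbourhood of $0$ in $\R^d$. Suppose that, for all $\sigma$, the class $[\omega^\sigma]$ restricts to zero in $H^2(L;\R)$ and $[L]\cdot[\Im\Omega^\sigma]=0$. Then, for all small $\sigma$, $L$ deforms to a compact special Lagrangian in $(M,J^\sigma,\omega^\sigma,\Omega^\sigma)$ with conical singularities modelled upon the same cones.
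\end{thm}

\begin{cor}
In Theorem $\ref{main}$ and Corollary $\ref{blow}$, $X_f$ persists, together with its singularity, along every smooth family of small deformations of the almost Calabi--Yau structure, once the holomorphic volume forms are multiplied by suitable phases.
\end{cor}
\begin{proof}
The cone $C$ is stable \cite[\S3.2]{J}. The condition on $[\omega^\sigma]$ holds by Theorem \ref{main} (b). As $[X_f]\cdot[\Omega^0]$ is real and nonzero, a phase depending smoothly upon $\sigma$, and equal to $1$ at $\sigma=0$, makes $[X_f]\cdot[\Omega^\sigma]$ real for small $\sigma$.
\end{proof}

By \eqref{cone}, the image of $H^1(X_f';\Z)$ in the first cohomology of the link of $C$ is generated by $[d\arg x_1/2\pi]$. The same is true of the Harvey--Lawson smoothing $\{|x_1|^2-1=|x_2|^2=|x_3|^2,\ x_1x_2x_3\ge0\}$ of $C$, which $(x_1/|x_1|,x_2)$ identifies with $S^1\times\C$. So $X_f$ also satisfies Hypothesis 2.4 of \cite{I2}, under which \cite[\S2.2]{I2} applies the results of \cite{I1} on the nearby moduli space.

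\subsection{Comparison with the Gluing Construction}\label{comp}
We explain why we have proved the existence theorem of \cite{I2} without passing through its gluing statement \cite[Theorem 1.4]{I2}. That statement is formulated in terms of a local model $Y$ in the resolved conifold
\[Q_1=\{(x;[y_1:y_2])\in\C^4\times\CP^1:x_1y_2=x_2y_1,\ x_3y_2=x_4y_1\}.\]
Here $Q_1$ carries a $T^2$-invariant K\"ahler form which, on the connected region $|x_3|^2+|x_4|^2>2$, is pulled back from the Euclidean form of $\C^4$. According to \cite[Theorem 1.2]{I2}, $Y$ is a $T^2$-invariant special Lagrangian with connected regular part, has a conical singularity at $(0;[0:1])$, and lies near infinity in $\{x_4=\bar x_1,\ x_3=\bar x_2\}$.

These conditions are incompatible. One circle in $T^2$ acts by
\[(x;[y_1:y_2])\mapsto(\zeta x_1,x_2,x_3,\zeta^{-1}x_4;[\zeta y_1:y_2]).\]
Let $m$ be its moment map, normalized to equal $\frac12(|x_1|^2-|x_4|^2)$ on the region above. It is constant on any connected invariant Lagrangian. So it would vanish on $Y$, and hence at $(0;[0:1])$. It is also constant on the line of fixed points $\{(0,0,x_3,0;[1:0]):x_3\in\C\}$, and hence vanishes at $(0;[1:0])$. But the circle rotates the sphere $\{0\}\times\CP^1$ about these two poles, so the values of $m$ at them differ by the area of the sphere divided by $2\pi$.

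The gluing statement would thus have to be reformulated with a different local model. We do not attempt this, and we make no claim about the particular nodal quintic chosen in \cite{I2}. Theorem \ref{main} and Corollary \ref{blow} show that the existence theorem holds regardless.

\end{document}
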